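\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\setlist[enumerate]{label=(\roman*),leftmargin=2.4em,itemsep=1pt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ex}{\mathbb E}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ot}{\widetilde O}

\title{\bfseries An asymptotic formula for the number of\\ graceful labelings of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

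\begin{abstract}\noindent
Let $\tau(N)$ count the graceful labelings of trees with $N$ edges. Knuth asked for the asymptotics of $\tau(N)$, and Li recently showed that $\tau(N)=N!\,(2/\pi)^Ne^{O(\log^4N)}$. We prove that, for some constants $C_0>0$ and $\gamma>0$,
\[
 \tau(N)=C_0\,N^{\beta}\Bigl(\frac2\pi\Bigr)^NN!\,\bigl(1+O(N^{-\gamma})\bigr),\qquad
 \beta=\frac23+\frac1{\pi^2}\int_0^\infty\log\Bigl(1-\frac{x^2}{\sinh^2x}\Bigr)dx\approx0.2453 .
\]
Graceful labelings are the acyclic rainbow maps, and the number of all rainbow maps is known asymptotically. We show that a random rainbow map is acyclic with probability asymptotic to a positive constant times $N^{\beta-1/2}$. The arcs of the map are replaced by independent arcs, one length at a time. On a logarithmic scale the independent arcs follow a reflected random walk with logistic steps, and the loops of this walk determine the exponent.
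\end{abstract}

%======================================================================
\section{Introduction}
\subsection{The problem}
Give the edge $\{i,j\}$ of the complete graph on $\{0,\dots,N\}$ the length $|i-j|$, and let $\tau(N)$ be the number of spanning trees in which no length is repeated. These are the \emph{graceful labelings} of trees with $N$ edges. Finding the asymptotics of $\tau(N)$ is exercise 7.2.2.3--106 of \emph{The Art of Computer Programming} \cite{knuth}. The answer given there reports Anick's empirical law \cite{anick}
\[
 \tau(N)/\tau(N-1)\approx a+bN+(-1)^Nc/N,\qquad a\approx0.19,\quad b\approx0.636,\quad c\approx0.42,
\]
and observes that it would give $\log\tau(N)=N\log N-N\log(e/b)+O(\log N)$.

Li \cite[Theorem~1.3]{li} proved this estimate with $b=2/\pi$ and the larger error $152(1+\log(N+1))^4$, which to our knowledge is the best result so far. The error $O(\log N)$ and the polynomial order of $\tau(N)/(N!\,(2/\pi)^N)$ are posed there as open problems. We settle both by finding an asymptotic equivalent of $\tau(N)$.

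\subsection{Results}
Put $m:=N-1$. A \emph{rainbow map} of order $N$ is a map $f:\{1,\dots,m\}\to\{0,\dots,N\}$ whose lengths $|f(k)-k|$ form a permutation of $1,\dots,m$. Let $W(N)$ be their number. Adding the edge $\{0,N\}$ to the arcs $k\to f(k)$ is a bijection from the acyclic rainbow maps to the graceful labelings (Whitty \cite{whitty}; see \cite[Lemma~2.1]{li}). So $\tau(N)/W(N)$ is the probability that a uniformly random rainbow map is acyclic. Define
\begin{equation}\label{eq:theta}
 \theta:=-\frac1{\pi^2}\int_0^\infty\log\Bigl(1-\frac{x^2}{\sinh^2x}\Bigr)dx-\frac16\approx0.2547 .
\end{equation}

\begin{theorem}[Comparison]\label{thm:compare}
There are constants $A>0$ and $\gamma\in(0,1)$ such that
\[
 \tau(N)/W(N)=A\,N^{-\theta}\bigl(1+O(N^{-\gamma})\bigr).
\]
\end{theorem}

\begin{fact}[Size of $W(N)$; {\cite[Theorem~A.1]{li}}]\label{fact:W}
$W(N)=\frac4\pi\bigl(\frac2\pi\bigr)^N\,\Gamma\bigl(N+\frac32\bigr)\bigl(1+O(1/N)\bigr)$.
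\end{fact}

\begin{theorem}[Main theorem]\label{thm:main}
With $A$ and $\gamma$ as in Theorem~\ref{thm:compare},
\[
 \tau(N)=\frac{4A}\pi\,N^{1/2-\theta}\Bigl(\frac2\pi\Bigr)^NN!\,\bigl(1+O(N^{-\gamma})\bigr).
\]
In particular $\log\tau(N)=N\log\frac{2N}\pi-N+(1-\theta)\log N+\mathrm{const}+O(N^{-\gamma})$.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:compare}]
Multiply by Fact~\ref{fact:W}, and use $\Gamma(N+\frac32)=N^{1/2}N!\,(1+O(1/N))$ and Stirling's formula.
\end{proof}

\begin{corollary}[Anick's constants]\label{cor:anick}
We have $\tau(N)/\tau(N-1)=\frac2\pi N\,(1+O(N^{-\gamma}))$. If $\tau(N)/\tau(N-1)=a+bN+o(1)$, then $b=2/\pi$ and $a=(1-2\theta)/\pi\approx0.156$.
\end{corollary}
\begin{proof}
The first assertion is immediate and gives $b$. Under the hypothesis, summing logarithms yields $\log\tau(N)=\log(b^NN!)+(a/b+o(1))\log N$, so $a/b=\frac12-\theta$.
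\end{proof}
\noindent Thus the value $a\approx0.19$ cannot be correct in the limit. We do not prove the ratio law itself, and we obtain $A$ only as a limit; see Section~\ref{sec:concl}.

\subsection{Approach}
Li bounds $W(N)/\tau(N)$ by changing edges until all cycles are gone. We estimate the acyclic probability directly. From \cite{li} we take Fact~\ref{fact:W}, the idea of fixing the directions of the arcs so that the lengths form a rook placement on a Ferrers board, and the observation that longer lengths are then at least as likely as shorter ones.

If the arcs were independent, the acyclic probability would be a determinant. Independent arcs can form $2$-cycles, however, and rainbow maps cannot. We therefore compare the two models on the event that there is no cycle with \emph{three or more} vertices. For this event the arcs can be made independent one length at a time, in the manner of Lindeberg's replacement method, until only the $N^\varepsilon$ longest lengths remain dependent. These longest arcs join vertices close to $0$ and $N$, and their law does not depend on $N$, so we never have to solve that part of the model. We show instead that $N^\theta\tau(N)/W(N)$ hardly changes between $N$ and $2N$, and then that its limit is not zero.

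The exponent comes from the limit of the determinant, which is of Wiener--Hopf type. Studying such determinants through random walks goes back to Kac \cite{kac} and Spitzer \cite{spitzer}. Ours includes a reflection and has a vanishing symbol (see \cite{basor} for related determinants), and we treat it by a renewal argument.

\emph{Outline.} Section~\ref{sec:types} describes a random rainbow map of a typical type, and Section~\ref{sec:indep} treats maps with independent arcs. Section~\ref{sec:walk} computes $\theta$ from the limiting walk. Section~\ref{sec:scale} compares the independent model for two orders $N$ and $N'$. Section~\ref{sec:dec} carries out the replacement, and Section~\ref{sec:proof} proves Theorem~\ref{thm:compare}.

\emph{Notation.} From now on $N$ is large, and $c$, $C$ are positive constants that may change from line to line; $a$ and $b$ have local meanings. $X\lesssim Y$ and $X=\Ot(Y)$ both mean $|X|\le C(\log N)^CY$. $X\asymp Y$ means $cY\le X\le CY$. $[\,\cdot\,]$ is the indicator of a statement. A cycle is \emph{long} if it has at least three vertices. A \emph{logistic} variable $\xi$ has the even density $\varphi(x)=e^x/(1+e^x)^2$, so that $\Pr[\xi>x]=1/(1+e^x)$.

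%======================================================================
\section{Rainbow maps of a typical type}\label{sec:types}
We follow the terminology of \cite{li}. The vertices $0$ and $N$ are the \emph{ground} and the others are \emph{interior}. The \emph{rank} of $x\in[0,N]$ is $\rho(x):=\min(x,N-x)$, and its \emph{side} is the half of $[0,N]$ containing it. Let $H_y$ be the set of vertices of rank greater than $y$.

Write $\delta_k:=|f(k)-k|$. The \emph{type} $\sigma$ of $f$ lists the directions $\sigma_k\in\{\LL,\RR\}$ of the arcs. Given the type, the only constraints are that the $\delta_k$ be distinct and that $\delta_k\le\ell_k$, where $\ell_k:=k$ if $\sigma_k=\LL$ and $\ell_k:=N-k$ if $\sigma_k=\RR$. Call $k$ \emph{near} if $\ell_k<N/2$ and \emph{far} otherwise.

\subsection{Pools}
Fix a type and hand out the lengths in rounds $d=m,m-1,\dots,1$. The \emph{pool} of round $d$ consists of the vertices with $\ell_k\ge d$ that have no length yet, and a uniformly chosen member of the pool receives $d$. Whatever the earlier choices were, the pool has size
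\[
 n_d:=\#\{k:\ell_k\ge d\}-(m-d)=d-\#\{k:\ell_k<d\}.
\]
If all $n_d$ are positive, the type is \emph{feasible}: it has $\prod_dn_d$ rainbow maps, and the process samples one uniformly. Otherwise it has none. Since $\ell_k\ge d$ implies $\rho(k)\le N-d$, we have
\begin{equation}\label{eq:nd}
 n_d\le\min(d,\,N+1-d),\qquad n_{d-1}\ge n_d-1 .
\end{equation}
For a feasible type let $p(k,d):=\Pr[\delta_k=d]$ and $P(k,v):=\Pr[f(k)=v]$. For $1\le d\le\ell_k$,
\begin{equation}\label{eq:marg}
 \Pr[\delta_k\le d]=\prod_{d<t\le\ell_k}\Bigl(1-\frac1{n_t}\Bigr),\qquad p(k,d)=\frac{\Pr[\delta_k\le d]}{n_d}.
\end{equation}

\begin{lemma}[One arc; for (i) cf.\ {\cite[Lemmas~4.1 and~4.2]{li}}]\label{lem:arc}
Let the type be feasible.
\begin{enumerate}
\item $\sum_kp(k,d)=1$, and $p(k,d)$ is nondecreasing in $d\le\ell_k$. Hence $P(k,v)\le1/(\rho(v)+1)$.
\item $\rho(f(k))$ is stochastically dominated by $\rho(k)e^\xi$, with $\xi$ logistic.
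\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each length is used once. Also $p(k,d-1)=p(k,d)(n_d-1)/n_{d-1}\le p(k,d)$. If $k$ can point to $v$, then at least $\rho(v)+1$ targets, from $v$ to the end of the interval, are each at least as likely as $v$.

(ii) Put $\rho=\rho(k)$. We have $\rho(f(k))\le\ell_k-\delta_k$. For an integer $1\le y<\ell_k$, \eqref{eq:nd} and \eqref{eq:marg} bound $\Pr[\delta_k\le\ell_k-y]$ by $\prod_{j=\rho}^{\rho+y-1}\frac j{j+1}=\frac\rho{\rho+y}$ if $k$ is far, and by $\frac{\rho-y}\rho\le\frac\rho{\rho+y}$ if $k$ is near. Finally $\frac\rho{\rho+y}=\Pr[\rho e^\xi\ge y]$.
\end{proof}

\subsection{Typical types}
A type is \emph{typical} if the following conditions hold with $\lambda=\log^2N$.
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item Every interior vertex of rank at most $\sqrt N$ is far.
\item $\bigl|\sum_{k\in I}\bigl([\sigma_k=\LL]-\sin^2\frac{\pi k}{2N}\bigr)\bigr|\le\lambda|I|^{1/2}$ for every interval $I$ of interior vertices.
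\end{enumerate}
Let $\nu(j)$ be the number of near vertices of rank at most $j$. Then $n_d=d-\nu(d-1)$ for $d\le N/2$, and $n_{N-q}=q+1-\nu(q)$ for $q<N/2$. Condition (T2) gives $\nu(j)=j-\frac N\pi\sin\frac{\pi j}N+O(\lambda\sqrt j)$. Put $\bar n_d:=\frac N\pi\sin\frac{\pi d}N$. Then (T1) and (T2), for any $1\le\lambda\le\log^2N$, imply
\begin{equation}\label{eq:pool}
 n_d=d,\quad n_{N-d}=d+1\quad(d\le\sqrt N),\qquad n_d=\bar n_d+O\bigl(\lambda\rho(d)^{1/2}\bigr)\quad(1\le d\le m).
\end{equation}
In particular $n_d\asymp\rho(d)$ and the type is feasible. Comparison with an integral gives
\begin{equation}\label{eq:sum}
 \sum_{d<t\le\ell}\frac1{\bar n_t}=\log\frac{\tan(\pi\ell/2N)}{\tan(\pi d/2N)}+O\Bigl(\frac1{\rho(d)}+\frac1{\rho(\ell)}\Bigr)\qquad(1\le d\le\ell\le m).
\end{equation}

\begin{lemma}[Most types are typical]\label{lem:typical}
The type of a uniformly random rainbow map is typical with probability $1-O(N^{-1/2})$.
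\end{lemma}
\begin{proof}
Reversing the direction of a near vertex of rank $\rho$ raises $n_d$ by one for $\rho<d\le N-\rho$. By \eqref{eq:nd} this multiplies the number of maps by at least $c(N/\rho)^2$. So the vertex is near with probability $O(\rho^2/N^2)$, and (T1) fails with probability $O(N^{-1/2})$.

For (T2), let $Q$ be the product measure on types with $Q(\sigma)$ proportional to $\prod_k\exp\sum_{d\le\ell_k}1/\bar n_d$. This weight is a constant multiple of $\exp\sum_dn_d/\bar n_d$. Hence the law of the type is
\[
 \frac{Q(\sigma)\,e^{-\Psi(\sigma)}}{\Ex_Q\,e^{-\Psi}},\qquad
 \Psi:=\sum_d\Bigl(\frac{n_d}{\bar n_d}-1-\log\frac{n_d}{\bar n_d}\Bigr)\ge0,
\]
where $\Psi:=\infty$ for infeasible types. By \eqref{eq:sum}, $Q[\sigma_k=\LL]=\sin^2\frac{\pi k}{2N}+O(\rho(k)/N^2)$, and these errors add up to $O(1)$. So under $Q$ condition (T1) fails with probability $O(N^{-1/2})$. By Hoeffding's inequality, (T2) fails under $Q$ with probability at most $2N^2e^{-\lambda^2/2}$, for $\lambda\ge\log N$.

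Take first $\lambda=\log N$. With $Q$-probability at least $\frac12$ both conditions hold, and then \eqref{eq:pool} gives $\Psi=O(\sum_d\lambda^2/\rho(d))=O(\log^3N)$. The law of the type is therefore at most $e^{O(\log^3N)}Q$. Now take $\lambda=\log^2N$: condition (T2) fails with probability at most $e^{-c\log^4N}$.
\end{proof}

\begin{lemma}[Arcs of a typical type]\label{lem:kernel}
Let the type be typical. For $1\le d\le\ell_k$,
\begin{equation}\label{eq:kernel}
 p(k,d)=\frac\pi{2N}\,\frac{\sec^2(\pi d/2N)}{\tan(\pi\ell_k/2N)}\,\exp\Bigl(\Ot(N^{-1/4})+O\Bigl(\frac1{\rho(d)}+\frac1{\rho(k)}\Bigr)\Bigr).
\end{equation}
Moreover:
\begin{enumerate}
\item $P(k,v)\le C/\rho(k)$;
\item $p(k,d)\le C\rho(k)/N^2$ if $\rho(k)\le\sqrt N$ and $d\le N/2$;
\item $P(k,v)=\dfrac{\rho(k)}{q(q+1)}$ if $k$ and $v$ are on opposite sides and $q:=\rho(k)+\rho(v)\le\sqrt N$.
\end{enumerate}
\end{lemma}
\begin{proof}
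By \eqref{eq:pool}, $1/n_t$ equals $1/\bar n_t+\Ot(N^{-1/4}/\rho(t))+O(\rho(t)^{-2})$, and so does $-\log(1-1/n_t)$ for $t\ge2$. Insert this in \eqref{eq:marg} and use \eqref{eq:sum} and $\tan(\pi d/2N)/\bar n_d=\frac\pi{2N}\sec^2(\pi d/2N)$. This gives \eqref{eq:kernel}, and (ii) follows because $\ell_k=N-\rho(k)$. For (i), $p(k,d)\le p(k,\ell_k)=1/n_{\ell_k}$. In (iii) the length is $N-q$, and the product in \eqref{eq:marg} telescopes to $\rho(k)/q$.
\end{proof}

\subsection{Histories and lifetimes}
Let the type be typical and let $r\le N^{1/4}$. A \emph{history} $h$ of \emph{depth} $r$ is an outcome of the first $r$ rounds. It \emph{serves} $r$ of the $2r$ interior vertices of rank at most $r$, with targets of rank less than $r$. The other $r$ are \emph{waiting}. If vertices are named by side and rank, then by (T1) the histories are the same for all $N$ and all typical types, and each has probability $1/(r+1)!$.

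Let $P^h(k,v):=\Pr[f(k)=v\mid h]$. The row of a served vertex is a point mass, and the rows of $H_r$ are those of $P$. The row of a waiting vertex $k$ is $P(k,\cdot)$ conditioned on $\delta_k<N-r$, an event of probability $\rho(k)/(r+1)$.

One history plays a special role. The \emph{zigzag} $z_s$ has depth $2s$ and consists of the arcs $k\to N-k+1$ and $N-k\to k$ for $1\le k\le s$. It serves exactly the interior vertices of rank at most $s$ and connects all of them to the ground. The zigzag $z_0$ is the empty history.

A \emph{kernel} on a finite set is a nonnegative matrix $K$ with row sums at most $1$. It defines a Markov chain that dies with the missing probability. Put
\[
 T(K):=\max_x\sum_{t\ge0}\sum_vK^t(x,v),\qquad g_K(v):=\max_x\sum_{t\ge1}K^t(x,v)\le T(K)\max_xK(x,v).
\]
We call $T(K)$ the \emph{lifetime}. Neither quantity increases when $K$ is restricted to a subset. We regard $P$ and $P^h$ as kernels on the interior vertices. Let $P_y$ be the restriction of $P$ to $H_y$, and $Z_s$ the restriction of $P^{z_s}$ to $H_s$.

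\begin{lemma}[Lifetimes]\label{lem:life}
Let the type be typical.
\begin{enumerate}
\item $T(P_y)=O(\log^2N)$ and $g_{P_y}(v)\lesssim1/\rho(v)$.
\item $Z_s(k,v)\le2P(k,v)$, $T(Z_s)=O(\log^2N)$, and $g_{Z_s}(v)=O(1/s)$ for $s<\rho(v)\le2s$.
\item If $h$ has depth $r\ge1$ and contains no cycle, then $T(P^h)\lesssim r^2$ and $g_{P^h}(v)\lesssim r^3/\rho(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:arc}(ii), the rank after $t$ steps is dominated by $Ne^{\xi_1+\dots+\xi_t}$ with independent logistic $\xi_i$. For $t=\lceil\log^2N\rceil$ this is less than $1$ with probability at least $c$, by the central limit theorem. Iterating bounds $T$, and Lemma~\ref{lem:arc}(i) then bounds $g$.

For (ii) and (iii) we make two observations about a history of depth $r\ge1$. First, a waiting vertex points into $H_r$ with probability at least $\frac14$. Indeed, the lengths $N-q$ with $2r<q\le4r$ have conditional probability $\frac{r+1}{2r+1}-\frac{r+1}{4r+1}\ge\frac14$. Second, a vertex of $H_r$ can leave $H_r$ only for the last $r+1$ vertices in its direction, whose probabilities do not decrease towards the end. So a step leaving $H_r$ hits the ground with conditional probability at least $1/(r+1)$. If $r=2s$, it hits a rank at most $s$ with conditional probability at least $\frac12$.

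Together with (i), this shows that the chain $Z_s$ dies within $O(\log^2N)$ steps with probability at least $c$. Likewise the chain $P^h$ dies within $r+O(\log^2N)$ steps with probability at least $c/r$, since served vertices lead to the ground or to a waiting vertex in at most $r$ steps. This bounds both lifetimes. The description of the rows gives $Z_s\le2P$ and $P^h(k,v)\le(r+1)/\rho(v)$, which completes (iii).

Finally let $s<\rho(v)\le2s$. By the two observations, the chain $Z_s$ visits waiting vertices $O(1)$ times on average. Each visit is followed by a step to $v$ with probability at most $2/s$. From a vertex of $H_{2s}$, a step to $v$ is at most $1/(s+1)$ times as likely as death, which happens only once. Hence $g_{Z_s}(v)=O(1/s)$.
\end{proof}

%======================================================================
\section{Independent arcs}\label{sec:indep}
Let $K$ be a kernel on a finite set $V$, with zero diagonal. Each $k\in V$ independently chooses a target with law $K(k,\cdot)$, and no target with the missing probability. Let $\Phi(K)$ be the probability that there is no long cycle. For a set $\cF$ of unordered pairs, let $\Phi_\cF(K)$ be the probability that every cycle is a $2$-cycle on a pair in $\cF$. Put $w(uv):=K(u,v)K(v,u)$. For a matching $M$ put $w(M):=\prod_{uv\in M}w(uv)$, and let $V\setminus M$ be the set of uncovered vertices.

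\begin{lemma}[Determinants and $2$-cycles]\label{lem:det}
Suppose $T(K)<\infty$, and write $g=g_K$.
\begin{enumerate}
\item $\Phi_\cF(K)=\sum_Mw(M)\det(I-K|_{V\setminus M})$, summed over the matchings $M\subseteq\cF$.
\item $\Phi_\cF(K)\le\Phi_\cF(K|_{V\setminus S})\le\Phi_\cF(K)\prod_{v\in S}(1+g(v))$ for every $S\subseteq V$.
\item $\displaystyle\prod_{uv\notin\cF}\bigl(1+w(uv)\bigr)\le\frac{\Phi(K)}{\Phi_\cF(K)}\le\prod_{uv\notin\cF}\bigl(1+w(uv)(1+g(u))(1+g(v))\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is the matrix-tree theorem. If $F$ is the adjacency matrix of the random map, then $\det(I-F)$ is $1$ if there is no cycle and $0$ otherwise. By linearity in the rows, there is no cycle with probability $\det(I-K)$. Now sum over the set $M$ of $2$-cycles.

(ii) The left inequality is an inclusion of events. For $v\in V'\subseteq V$, Cramer's rule gives
\[
 \frac{\det(I-K|_{V'\setminus v})}{\det(I-K|_{V'})}=(I-K|_{V'})^{-1}(v,v)\le1+g(v).
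\]
Apply this to each term of (i), removing the vertices of $S$ one at a time.

(iii) For $uv\notin\cF$ we have $\Phi_{\cF\cup\{uv\}}(K)=\Phi_\cF(K)+w(uv)\,\Phi_\cF(K|_{V\setminus\{u,v\}})$. Add the missing pairs one at a time and use (ii).
\end{proof}

The \emph{loop sum} of a kernel is $\cL(K):=\sum_{t\ge3}\frac1t\tr K^t$. For a zero diagonal, $\tr K^2=2\sum w(uv)$, so
\begin{equation}\label{eq:logdet}
 \log\det(I-K)=-\cL(K)-\sum_{uv}w(uv).
\end{equation}

\begin{corollary}\label{cor:loop}
For a typical type and $y\ge1$, $\ \log\Phi(P_y)=-\cL(P_y)+\Ot(1/y)$.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:det}(iii) with $\cF=\emptyset$, and \eqref{eq:logdet}. Here $g\lesssim1/y$, $w\le1/y$, and $\sum w(uv)\le\sum_u1/\rho(u)\lesssim1$.
\end{proof}

We shall also use kernels on an interval, given by bounded densities $K(x,x')$. Sums then become integrals, and $\tr K^t$ is the integral of $K(x_1,x_2)\cdots K(x_t,x_1)$. In both settings put $\|K\|:=\sup_x\|K(x,\cdot)\|_1$.

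\begin{lemma}[Perturbation]\label{lem:pert}
Let $K$ and $K'$ be kernels on the same space, with $T(K)\le T$ and $\|K'-K\|\le\epsilon\le1/(2T)$. Then $T(K')\le2T$. If $K(x,x')$ and $K'(x,x')$ are at most $\kappa(x')$, then $|\cL(K')-\cL(K)|\le2\epsilon T\int\kappa$. If the space is a finite set $V$, then $|\log\det(I-K')-\log\det(I-K)|\le2\epsilon T|V|$.
\end{lemma}
\begin{proof}
Let $E:=K'-K$ and $K_u:=K+uE$ for $0\le u\le1$. The Neumann series gives $T(K_u)=\|(I-K_u)^{-1}\|\le T/(1-\epsilon T)\le2T$. We have $\frac d{du}\cL(K_u)=\iint E(x,x')\sum_{t\ge2}K_u^t(x',x)\,dx'dx$, and the inner sum is at most $2T\kappa(x)$. The derivative of $\log\det(I-K_u)$ is $-\tr\bigl(E(I-K_u)^{-1}\bigr)$, whose absolute value is at most $|V|\cdot2\epsilon T$.
\end{proof}

%======================================================================
\section{The limiting walk}\label{sec:walk}
Formula \eqref{eq:kernel} and condition (T2) suggest the following probability kernels on $(0,N)$:
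\begin{gather*}
 \bar P_\LL(x,x'):=\frac\pi{2N}\,\frac{\sec^2(\pi(x-x')/2N)}{\tan(\pi x/2N)}\,[x'<x],\qquad \bar P_\RR(x,x'):=\bar P_\LL(N-x,N-x'),\\
 \bar P(x,x'):=\sin^2\frac{\pi x}{2N}\,\bar P_\LL(x,x')+\cos^2\frac{\pi x}{2N}\,\bar P_\RR(x,x')=\frac\pi{4N}\sin\frac{\pi x}N\,\sec^2\frac{\pi(x-x')}{2N}.
\end{gather*}
With $s=\tan(\pi x/2N)$ and $s'=\tan(\pi x'/2N)$ we get $\bar P(x,x')\,dx'=s\,ds'/(1+ss')^2$. In the coordinate $u=\log s$ the kernel is therefore $\varphi(u+u')$, and its chain is
\[
 X_{t+1}=-X_t+\xi_{t+1}\qquad(\xi_1,\xi_2,\dots\text{ independent and logistic}).
\]
Thus $(-1)^tX_t$ is a random walk with logistic steps, and $N$ has disappeared. Let $\cL_a$ be the loop sum of the kernel $\varphi(u+u')$ on $[-a,a]$. This section finds the asymptotics of $\cL_a$.

\subsection{The exponent}
Let $\varphi_t$ be the density of $\xi_1+\dots+\xi_t$. The characteristic function of $\xi$ is $\pi x/\sinh\pi x$, so $\varphi_t(0)=\pi^{-2}\int_0^\infty(x/\sinh x)^t\,dx$, and $\varphi_2(0)=\frac16$. Expanding the logarithm in \eqref{eq:theta} gives
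\begin{equation}\label{eq:series}
 \theta=\sum_{j\ge2}\frac{\varphi_{2j}(0)}j .
\end{equation}
The only numerical information we need is $0<\theta<0.3$. For $j\ge2$, the inequality $\sinh x\ge x(1+x^2/6)$ and the log-convexity of $\Gamma$ give
\[
 \varphi_{2j}(0)\le\frac{\sqrt{6\pi}}{2\pi^2}\,\frac{\Gamma(2j-\frac12)}{\Gamma(2j)}\le\frac{\sqrt{6\pi}}{2\pi^2\sqrt{2j-1}}\le\frac{0.18}{\sqrt j},
\]
so $\theta\le0.18\,(\zeta(\frac32)-1)<0.3$.

\subsection{Overshoots}
Start a logistic walk $S_t$ at $-x\le0$ and stop it when it first becomes positive. The parity $j\in\mathbb Z/2$ of the stopping time and the final position $o$ have the joint density
\[
 \eta_x(j,o):=\sum_{t\ge1,\ t\equiv j}\Ex\bigl[\varphi(o-S_{t-1})\,[S_0,\dots,S_{t-1}\le0]\bigr]\qquad(o\ge0).
\]
Since $\varphi(b+o)\le2e^{-o}\Pr[\xi>b]$ for $b\ge0$, we have $\eta_x(0,o)+\eta_x(1,o)\le2e^{-o}$.

\begin{fact}[Geometric ergodicity; see {\cite[Theorem~1.1]{baxendale}}]\label{fact:harris}
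Let $\mathcal Q$ be a Markov transition kernel, $\mathcal S$ a measurable set of states and $V\ge1$ a measurable function. Suppose that $\mathcal QV$ is bounded on $\mathcal S$, that $\mathcal QV\le\lambda V$ off $\mathcal S$ for some $\lambda<1$, and that there is a measure $\nu$ with $\nu(\mathcal S)>0$ and $\mathcal Q(x,\cdot)\ge\nu$ for all $x\in\mathcal S$. Then $\mathcal Q$ has a unique stationary law, and $\mathcal Q^n(x,\cdot)$ is within $CV(x)e^{-cn}$ of it in total variation.
\end{fact}

\begin{lemma}[Overshoot]\label{lem:over}
There are a probability density $\mu(o)\le2e^{-o}$ and a number $\eta$ such that, for $j=0,1$,
\[
 \int_0^\infty\bigl|\eta_x(j,o)-\tfrac12\mu(o)\bigr|\,do=O(e^{-cx}),\qquad\eta_x(j,0)=\eta+O(e^{-cx}).
\]
\end{lemma}
\begin{proof}
The pairs (parity, overshoot) at successive integer levels form a Markov chain. If $o>1$, it moves from $(j,o)$ to $(j,o-1)$. If $o\le1$, it moves to $(j+j',o')$ with density $\eta_{1-o}(j',o')$. That density is at least $ce^{-o'}$ for both values of $j'$, since $\varphi(x)\ge\frac14e^{-|x|}$ and the level may be crossed in one step or in two. So Fact~\ref{fact:harris} applies with $\mathcal S=\{o\le1\}$ and $V=e^{o/2}$. By uniqueness, the stationary law is invariant under a change of parity. At level $-\lfloor x\rfloor$ we have $\Ex V\le4$, and the first estimate follows.

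For $x\ge2n$, decomposing at the first passage above $-n$ gives
\[
 \eta_x(j,0)=\eta_{x-n}(j,n)+\sum_i\int_0^n\eta_{x-n}(i,o)\,\eta_{n-o}(j-i,0)\,do .
\]
The first term is at most $2e^{-n}$. Replacing $\eta_{x-n}(i,o)$ by $\frac12\mu(o)$ costs $O(e^{-cn})$ and leaves a quantity that depends only on $n$. Hence all values $\eta_x(j,0)$ with $x\ge2n$ agree up to $O(e^{-cn})$.
\end{proof}

\subsection{Loops and exits}
\begin{theorem}[The walk on an interval]\label{thm:walk}
\leavevmode
\begin{enumerate}
\item There is a constant $c_0$ such that $\cL_a=\theta a+c_0+O(e^{-ca})$ as $a\to\infty$.
\item Start $X$ in $[-a+b,a-b]$ and stop it when it leaves $[-a,a]$. The pair $(\operatorname{sign}X,\,|X|-a)$ is within $O(e^{-cb})$, in total variation, of a fair sign and an independent variable with density $\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Differentiate the cyclic integrals in $a$. Each of the $t$ variables has two endpoints, and all contribute equally, so
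\[
 \frac{d\cL_a}{da}=2\sum_{t\ge3}k_t,\qquad k_t:=\int_{[-a,a]^{t-1}}\varphi(a+u_1)\varphi(u_1+u_2)\cdots\varphi(u_{t-1}+a)\,du .
\]
Change the sign of every other variable. Then $k_t$ is the density that the logistic walk started at $a$ stays in $[-a,a]$ and is at $(-1)^ta$ at time $t$. Let $\alpha$ be the probability that this walk first leaves $[-a,a]$ at the bottom.

The paths counted by $\eta_0(0,0)$, shifted by $a$, either stay above $-a$, or leave at the bottom and restart more than $2a$ below the level $a$. The paths counted by $\eta_{2a}(1,0)$, reflected, run from $a$ to $-a$. They either stay below $a$, or leave at the top and restart more than $2a$ above the level $-a$. By Lemma~\ref{lem:over},
\[
 \eta_0(0,0)=\sum_{t\text{ even}}k_t+\alpha\eta+O(e^{-ca}),\qquad
 \eta=\sum_{t\text{ odd}}k_t+(1-\alpha)\eta+O(e^{-ca}).
\]
Adding these eliminates $\alpha$ and gives $\sum_{t\ge1}k_t=\eta_0(0,0)+O(e^{-ca})$.

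Among the cyclic shifts of $t$ generic increments with sum zero, exactly one has no positive partial sum (the cycle lemma, cf.\ \cite{spitzer}). Hence $\eta_0(0,0)=\sum_{t\text{ even}}\varphi_t(0)/t$. Also $k_1=\varphi(2a)$ and $k_2=\frac12\varphi_2(0)+O(e^{-a})$. By \eqref{eq:series}, $d\cL_a/da=\theta+O(e^{-ca})$. Now integrate.

(ii) Consider the walk $(-1)^tX_t$. Let $\alpha$ now be its probability of leaving at the bottom, and let $\mu_*$ be the law with density $\frac12\mu(o)$ on pairs (parity, overshoot). The law of this pair at the first passage above $a$ is $\mu_*+O(e^{-cb})$. The paths that first leave at the bottom contribute $\alpha\mu_*+O(e^{-ca})$ to it. So the paths that first leave at the top contribute $(1-\alpha)\mu_*+O(e^{-cb})$. The same argument applies at the bottom. In both cases the sign of $X$ is determined by the parity, which under $\mu_*$ is fair and independent of the overshoot.
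\end{proof}

%======================================================================
\section{Changing the order}\label{sec:scale}
We now transfer Theorem~\ref{thm:walk} to the kernel $P$, and deduce that $N^\theta\Phi(P^h)$ is almost independent of $N$ and of the type.

\subsection{From the board to the walk}
\begin{proposition}\label{prop:scale}
There are absolute constants $c_1$ and $c_2\in(0,\frac18)$ with the following properties, for every typical type.
\begin{enumerate}
\item For every fixed $\varepsilon>0$ and all integers $y$ with $\frac12N^\varepsilon\le y\le\sqrt N$,
\[
 \cL(P_y)=\theta\log(N/y)+c_1+\Ot\bigl(1/y+N^{-c_2}\bigr).
\]
\item Let $Y$ be an integer with $\frac12N^{1/8}\le Y\le N^{1/8}$, and start the chain $P$ at a vertex of rank at least $\frac12N^{1/3}$. The side and rank of the first vertex outside $H_Y$ that it reaches (possibly the ground) have a law within $O(N^{-c_2})$ of a law that depends only on $Y$.
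\end{enumerate}
\end{proposition}
\begin{proof}
Identify vertex $k$ with the interval $(k-\frac12,k+\frac12)$. Then $P$ becomes a step function, and $H_y$ becomes $\mathbf H:=(y+\frac12,N-y-\frac12)$. Partition the vertices into \emph{blocks}: each vertex of rank at most $\sqrt N$ is a block, and the others are grouped into intervals of length between $N^{1/4}$ and $2N^{1/4}$. Let $\Pi$ be the kernel that moves to a uniform point of the current block. Put $\epsilon:=1/y+N^{-1/8}$.

\emph{Rows.} We claim that for $x\in\mathbf H$ the two rows at $x$ are within $\Ot(\epsilon)$ in $L^1$, for each of the pairs
\begin{equation}\label{eq:pairs}
 (P,\ P\Pi),\qquad(\Pi P\Pi,\ \Pi\bar P\Pi),\qquad(\bar P\Pi,\ \bar P).
\end{equation}
Let $\varsigma\in\{\LL,\RR\}$. The density $\bar P_\varsigma(x,\cdot)$ is monotone on its support, with supremum $\pi/(N\sin\frac{\pi x}N)$. So $\bar P_\varsigma(x,x')\le C/\max(\rho(x),\rho(x'))$. Summing oscillations over the blocks gives
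\[
 \|\bar P_\varsigma(x,\cdot)-(\bar P_\varsigma\Pi)(x,\cdot)\|_1\le C/\rho(x)+CN^{1/4}/\sqrt N=O(\epsilon).
\]
On the support, $\partial_x\log\bar P_\varsigma(x,x')=O(1/\rho(x))$. So the rows of $\bar P_\varsigma$ at two points of the same block of $\mathbf H$ are within $O(\epsilon)$. By \eqref{eq:kernel}, Lemma~\ref{lem:kernel}(i) and monotonicity,
\[
 \|P(k,\cdot)-\bar P_{\sigma_k}(k,\cdot)\|_1\lesssim N^{-1/4}+\frac1{\rho(k)}\sum_d\frac1{\rho(d)}\lesssim\epsilon\qquad(k\in H_y).
\]
These estimates settle the first and third pairs. They also show that on a block containing $x$, the rows of $\Pi P$ and of $\Pi\bar P$ are within $\Ot(\epsilon)$ of mixtures of $\bar P_\LL(x,\cdot)$ and $\bar P_\RR(x,\cdot)$. The weight of $\bar P_\LL$ is the proportion of $\LL$'s in the block in the first case, and the block average of $\sin^2(\pi x/2N)$ in the second. These weights differ by $\Ot(N^{-1/8})$, by (T1) for single vertices and by (T2) for the other blocks. This proves the claim.

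\emph{Loops.} Restrict all six kernels to $\mathbf H$, which is a union of blocks. Their densities are at most $C/\rho(x')$. For a kernel $K$ on $\mathbf H$ and $t\ge2$,
\[
 (\Pi K\Pi)^t=\Pi(K\Pi)^t,\qquad(K\Pi)^t=K(\Pi K\Pi)^{t-1},\qquad\tr(K\Pi)^t=\tr(\Pi K\Pi)^t.
\]
So $K\Pi$ and $\Pi K\Pi$ have the same loop sum, and their lifetimes differ by at most $1$. Start from $T(P_y)\lesssim1$ and apply Lemma~\ref{lem:pert} to the three pairs in turn. All six lifetimes are $\Ot(1)$, and
\[
 \cL(P_y)=\cL_a+\Ot(\epsilon),\qquad a=\log\cot\frac{\pi(y+\frac12)}{2N}=\log\frac{2N}{\pi y}+O\Bigl(\frac1y+\frac1N\Bigr).
\]
Theorem~\ref{thm:walk}(i) now gives (i).

\emph{Exits.} Take $y=Y$. The two chains of a pair in \eqref{eq:pairs} can be coupled step by step, so from any common starting law their exit vertices agree with probability $1-\Ot(\epsilon)$. From a uniform point of a block, the chains $K\Pi$ and $\Pi K\Pi$ have the same law of visited blocks, for $K=P$ and for $K=\bar P$.

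The first step of $P\Pi$ from our starting vertex leads to a uniform point of some block. By Lemma~\ref{lem:kernel}(i), all points of this block have rank at least $N^{1/4}$ with probability $1-O(N^{-1/12})$. From such a block we may pass to $\bar P$ and apply Theorem~\ref{thm:walk}(ii) with $b=\frac18\log N-O(1)$. Up to $O(N^{-c})$ in total variation, the side of the exit point is fair and its rank is
\[
 \frac{2N}\pi\arctan\Bigl(e^{-o}\tan\frac{\pi(Y+\frac12)}{2N}\Bigr)=\bigl(Y+\tfrac12\bigr)e^{-o}+O(Y^3/N^2),
\]
where $o$ is independent of the side and has density $\mu$. The variable $(Y+\frac12)e^{-o}$ has density $O(1/Y)$. So the error term changes the nearest integer with probability $O(Y^3/N^2)$, which proves (ii).
\end{proof}

\subsection{Transfer}
From now on $\varepsilon:=c_2/10$.

\begin{proposition}[Transfer]\label{prop:transfer}
Let $N\le N'\le2N$, and let $P$ and $P'$ belong to typical types of orders $N$ and $N'$. For every history $h$ of depth $r=\lfloor N^\varepsilon\rfloor$,
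\[
 N'^{\,\theta}\,\Phi(P'^h)=N^\theta\,\Phi(P^h)\,\bigl(1+\Ot(1/r)\bigr).
\]
\end{proposition}
\begin{proof}
A cycle in $h$ is long, and makes both sides vanish. So assume that $h$ has no cycle. Put $y:=r^4$ and $Y:=\lfloor N^{1/8}\rfloor\ge y$. Identify the vertices of rank at most $N^{1/3}$ in the two orders by side and rank. Let $B$ be the set of interior vertices of rank at most $y$, and $\cF$ the set of pairs inside $B$. Write $w$ and $g$ for the quantities belonging to $P^h$.

\emph{Separating $B$.} Let $uv\notin\cF$ with $\rho(u)\le\rho(v)$, so that $\rho(v)>y$. By Lemma~\ref{lem:kernel}(i), $w(uv)\le CP^h(u,v)/\rho(v)$. So for fixed $u$ these weights add up to $O(1/y)$, and their total is $\Ot(1)$. By Lemma~\ref{lem:life}(iii), $g(v)\le1$ and $(1+g(u))(1+g(v))-1\lesssim r^3/\rho(u)$. Lemma~\ref{lem:det}(iii) therefore gives
\[
 \log\Phi(P^h)=\log\Phi_\cF(P^h)+\sum_{uv\notin\cF}w(uv)+\Ot(r^3/y).
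\]
For $k,v\in B$, let $S(k,v)$ be the probability that the chain $P^h$ started at $k$ next visits $B$ at $v$. Then $I-S$ is the Schur complement of $I-P_y$ in $I-P^h$. The same holds after the vertices of a matching $M\subseteq\cF$ are deleted. By Lemma~\ref{lem:det}(i) and \eqref{eq:logdet},
\begin{equation}\label{eq:split}
 \log\Phi(P^h)=-\cL(P_y)+\sum_{u\in B,\ v\in H_y}w(uv)+\log\sum_{M\subseteq\cF}w(M)\det(I-S|_{B\setminus M})+\Ot(1/r).
\end{equation}
The same formula holds for $P'^h$, with a kernel $S'$. We compare the three terms.

\emph{The first two terms.} By Proposition~\ref{prop:scale}(i), $\cL(P'_y)-\cL(P_y)=\theta\log(N'/N)+\Ot(1/r)$. If $u$ and $v$ have rank at most $N^{1/3}$, then $w(uv)$ is the same in both orders. For opposite sides this follows from Lemma~\ref{lem:kernel}(iii). For equal sides $w(uv)=0$, because both arcs have the same direction. The remaining part of the second term is $O(yN^{-1/3})=O(1/r)$.

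\emph{The third term.} The weights $w(M)$ agree, as we have just seen. We claim that $\|S'-S\|\lesssim N^{-c_2}$. Couple the two chains from a common vertex of $B$ until they next have rank at most $y$, repeating the following stage.

At a common vertex of rank at most $N^{1/3}$, steps to the opposite side that keep the rank at most $N^{1/3}$ have equal probabilities in both orders. Such steps within one side have total probability $O(N^{-4/3})$, by Lemma~\ref{lem:kernel}(ii). So, except with that probability, the chains either make the same step or both move to ranks above $N^{1/3}$. In the latter case run both until they leave $H_Y$. By Proposition~\ref{prop:scale}(ii), they can be made to arrive at the same vertex except with probability $O(N^{-c_2})$. The expected number of stages is at most $1+T(P_y)\lesssim1$, which proves the claim.

Every restriction of $S$ has lifetime at most $T(P^h)\lesssim r^2$. By Lemma~\ref{lem:pert}, the logarithms of corresponding determinants in \eqref{eq:split} differ by $\Ot(N^{-c_2}r^2y)=O(1/r)$. All summands are nonnegative, so the third terms also differ by $O(1/r)$.
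\end{proof}

%======================================================================
\section{Making the arcs independent}\label{sec:dec}
This section shows that, once the $r$ longest lengths have been handed out, the other arcs may be treated as independent. We allow conditioning on a zigzag because it is needed to show that $A>0$. The case $s=0$ is the unconditioned one.

\begin{proposition}[Replacement]\label{prop:dec}
Let $\sigma$ be typical, $\frac12N^\varepsilon\le r\le N^\varepsilon$ and $0\le2s\le r$. Let $h$ be uniform among the histories of depth $r$ that extend $z_s$. Then
\[
 \bigl|\Pr[f\text{ is acyclic}\mid\sigma,z_s]-\Ex\,\Phi(P^h)\bigr|\lesssim N^{-\theta}r^{\theta-1}.
\]
\end{proposition}

Throughout the section we condition on $\sigma$ and $z_s$. Vertices of rank at most $s$ lie on no cycle, so we regard them as part of the ground. For $k\in H_s$ we replace $\ell_k$ by $\min(\ell_k,m-2s)$, and we let $p_s(k,d)$ be given by \eqref{eq:marg} with these bounds. The pool sizes are unchanged, and $p_s$ gives the entries of $Z_s$. For $d\le m-2s$,
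\begin{equation}\label{eq:ps}
 \sum_kp_s(k,d)=1,\qquad p_s(k,d)\le\min\bigl(1/n_d,\ 2p(k,d)\bigr).
\end{equation}

For $0\le d\le m-r$ define a measure $\Pr_d$ on maps as follows. The rounds $t>d$ are played as before. In a round $t\le d$, each member of the pool takes the length $t$ \emph{independently} with probability $1/n_t$. Every vertex gets a length, because $n_1=1$. Let $\pi_d$ be the probability under $\Pr_d$ that there is no long cycle. The two quantities in Proposition~\ref{prop:dec} are $\pi_0$ and $\pi_{m-r}$.

Fix $1\le d\le m-r$, and put $n:=n_d$ and $q:=N-d>r$. Let $\cE$ be the event that no long cycle lies inside $H_q$. The vertices of $H_q$ have $\ell_k<d$. Under $\Pr_d$ their arcs are therefore independent of each other and of all other arcs, and $\Pr_d[\cE]=\Phi(P_q)$. (This is $1$ if $H_q$ is empty.)

\subsection{One round}
Call a vertex \emph{cyclic} if it lies on a long cycle, and put
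\[
 \omega_u:=[\delta_u=d]+\frac1n[\delta_u<d\le\ell_u],\qquad
 \Omega:=\sum_{u\ne v}\omega_u\,\omega_v\,[u\text{ and }v\text{ are cyclic}].
\]

\begin{lemma}[One round]\label{lem:round}
$|\pi_d-\pi_{d-1}|\le8\,\Ex_d\bigl[\Omega\,[\cE]\bigr]$.
\end{lemma}
\begin{proof}
If $n=1$ the two measures coincide, so let $n\ge2$. Condition on the rounds before round $d$, and let $U$ be the pool of round $d$; it is disjoint from $H_q$. Toss the coins of all later rounds in advance and condition on them too. Every $u\in U$ then has a spare length less than $d$. For $J\subseteq U$, let $\phi(J)$ indicate that there is no long cycle when the members of $J$ take $d$ and the rest of $U$ take their spare lengths. Put
\[
 F(x):=\sum_J\phi(J)\,x^{|J|}(1-x)^{n-|J|}.
\]
Under $\Pr_d$ the conditional probability of no long cycle is $F(1/n)$. Under $\Pr_{d-1}$ it is the average of $\phi$ over singletons, which is $F(0)+F'(0)/n$.

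Now $F''(x)$ is the mean of $\sum_{u\ne v}\Delta_u\Delta_v\phi$, where $\Delta_u$ is the difference between the two choices of $u$. For $x\le1/n$, the weight of each $J$ is at most $(1-1/n)^{-n}\le4$ times its weight at $x=1/n$. By Taylor's theorem,
\begin{equation}\label{eq:taylor}
 |\pi_d-\pi_{d-1}|\le\frac2{n^2}\,\Ex_d\sum_{u\ne v\in U}|\Delta_u\Delta_v\phi| .
\end{equation}

Fix all arcs except those of $u$ and $v$. If some long cycle avoids both vertices, and in particular if $\cE$ fails, then $\Delta_u\Delta_v\phi=0$. Otherwise $\phi=(1-\alpha_u)(1-\alpha_v)-\chi$. Here $\chi$ indicates a long cycle through both vertices, $\alpha_u$ indicates a long cycle through $u$ that avoids $v$, and $\alpha_v$ is defined symmetrically. Since $\alpha_u$ does not depend on the choice of $v$, nor $\alpha_v$ on that of $u$, we get $\Delta_u\Delta_v\phi=\Delta_u\Delta_v(\alpha_u\alpha_v-\chi)$. So $|\Delta_u\Delta_v\phi|$ is at most the number of the four joint choices that make both $u$ and $v$ cyclic.

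For either choice of $u$, its probability times the corresponding value of $\omega_u$ is at least $1/(2n)$. Hence the right side of \eqref{eq:taylor} is at most $8\,\Ex_d[\Omega\,[\cE]]$.
\end{proof}

\subsection{Prescribed arcs}
Let $D:=\lceil\log^4N\rceil$. Call a length $t$ \emph{scarce} if $n_t<D^2$. Since $n_t\asymp\rho(t)$, there are $O(D^2)$ scarce lengths. We write an arc as a pair (vertex, length).

\begin{lemma}[Prescribed arcs]\label{lem:cells}
Let $\cC$ be a set of at most $3D$ arcs leaving distinct vertices, at most four of which have scarce lengths. Then
\[
 \Pr\nolimits_d[\cC\text{ occurs}]\le C\prod_{(k,t)\in\cC}p_s(k,t),\qquad
 \Pr\nolimits_d[\cC\text{ and }\cE\text{ occur}]\le C\,\Phi(P_q)\prod_{(k,t)\in\cC}p_s(k,t).
\]
\end{lemma}
\begin{proof}
We may assume that $\cC$ has positive probability. Let $j_t$ be the number of $(k,t')\in\cC$ with $t'<t\le\ell_k$; these vertices must be passed over in round $t$. We compare each round with an independent round. If all rounds were independent, the probability of $\cC$ would be $\prod p_s(k,t)$.

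Rounds $t\le d$ are independent already. A round $t>d$ whose length does not occur in $\cC$ contributes $1-j_t/n_t\le(1-1/n_t)^{j_t}$. A round $t>d$ whose length does occur contributes $1/n_t$ in place of $(1-1/n_t)^{j_t}/n_t$, and here $j_t\le n_t-1$. The ratio of these is at most $\exp\min(1,2j_t/n_t)$. The product of all ratios is at most $\exp(4+3D\cdot6D/D^2)$, which proves the first bound.

For the second, $\cE$ implies that no long cycle lies among those vertices of $H_q$ whose arcs are not prescribed. This event is independent of $\cC$. By Lemmas~\ref{lem:det}(ii) and~\ref{lem:life}(i), its probability is at most $\Phi(P_q)(1+\Ot(1/r))^{3D}\le2\Phi(P_q)$.
\end{proof}

\subsection{Two cyclic vertices}
\begin{lemma}[Two cyclic vertices]\label{lem:two}
With $\Sigma_d:=\sum_up_s(u,d)/\rho(u)$, we have
\[
 \Ex_d\bigl[\Omega\,[\cE]\bigr]\lesssim\Phi(P_q)\,\Sigma_d/n_d+N^{-2}.
\]
\end{lemma}
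\begin{proof}
Since $T(Z_s)=O(\log^2N)$, Markov's inequality and iteration show that the chain $Z_s$ survives $D$ steps with probability at most $e^{-c\log^2N}$. By Lemma~\ref{lem:cells}, the map contains a path in $H_s$ of $D$ arcs, none of them scarce, with probability at most $CNe^{-c\log^2N}$. As $\Omega\le N^2$, this event contributes $O(N^{-2})$. Assume that it does not occur.

Let $u\ne v$ be cyclic, with targets $u^+$ and $v^+$. Call an arc \emph{marked} if it leaves $u$ or $v$, or has a scarce length. Go backwards from $u$ along its cycle, and stop after crossing the first marked arc. This gives a walk $\Gamma_u$ that ends at $u$ and in which only the first arc is marked. Define $\Gamma_v$ in the same way. The two walks have no arc in common, and each has at most $D$ arcs. Let $\cC$ consist of their arcs and the arcs leaving $u$ and $v$. Lemma~\ref{lem:cells} applies to $\cC$, so it remains to sum $\omega_u\omega_v\prod_\cC p_s$ over all possible $u$, $v$ and $\cC$.

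Fix $u$, $v$ and the arcs leaving them, and sum over the other arcs of $\Gamma_u$. We use $Z_s(x,u)\le2/\rho(u)$ and $g:=g_{Z_s}(u)\lesssim1/\rho(u)$. If $\Gamma_u$ starts with the arc of $u$ or of $v$, the rest of it is a walk to $u$ from $u^+\ne u$ or from $v^+$. These have total weight at most $[v^+=u]+2g$. Otherwise $\Gamma_u$ starts with an arc of some scarce length $t$. At most two arcs of length $t$ end at $u$, and all arcs of length $t$ together have weight $1$ by \eqref{eq:ps}. So each of the $O(D^2)$ scarce lengths contributes at most $4/\rho(u)+g$. Altogether the sum is at most
\[
 [v^+=u]+\Ot(1/\rho(u)).
\]
The same holds for $\Gamma_v$, with $u$ and $v$ exchanged. \emph{The case $u^+=v$, $v^+=u$ does not arise, because $u$ and $v$ lie on long cycles.} So the product of the two sums is
\begin{equation}\label{eq:three}
 \lesssim\frac1{\rho(u)\rho(v)}+\frac{[v^+=u]}{\rho(v)}+\frac{[u^+=v]}{\rho(u)}.
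\end{equation}

We finally sum over $u$, $v$ and their arcs. By \eqref{eq:marg}, the arcs leaving $u$, weighted by $p_s$ and by $\omega_u$, have total weight at most $2p_s(u,d)$. So the first term of \eqref{eq:three} contributes at most $4\Sigma_d^2$. In the second term the arc of $v$ determines $u$, and $2p_s(u,d)\le2/n_d$. It therefore contributes at most $4\Sigma_d/n_d$, and so does the third. Since $\Sigma_d\le n_d^{-1}\sum_u1/\rho(u)\lesssim1/n_d$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
By Lemmas~\ref{lem:round} and~\ref{lem:two},
\[
 |\pi_0-\pi_{m-r}|\lesssim\sum_{d=1}^{m-r}\frac{\Phi(P_{N-d})\,\Sigma_d}{n_d}+\frac1N .
\]
For $d\le N/2$ we have $\Sigma_d=O(N^{-1/2})$, by \eqref{eq:ps} and Lemma~\ref{lem:kernel}(ii). So these terms add up to $\Ot(N^{-1/2})$. For $d>N/2$ we have $\Sigma_d/n_d\lesssim q^{-2}$, where $q=N-d$. The terms with $q>\sqrt N$ thus also add up to $\Ot(N^{-1/2})$. For $r<q\le\sqrt N$, Corollary~\ref{cor:loop} and Proposition~\ref{prop:scale}(i) give $\Phi(P_q)=O((q/N)^\theta)$, and these terms add up to $\Ot(N^{-\theta}r^{\theta-1})$. This last bound dominates $N^{-1/2}$, because $\theta<0.3$ and $r\le N^{1/80}$.
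\end{proof}

%======================================================================
\section{Convergence: proof of Theorem~\ref{thm:compare}}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Put $\gamma:=\varepsilon/2$. For a typical type $\sigma$ of order $N$ and $2s\le N^\varepsilon$, define
\[
 a_s(N,\sigma):=N^\theta\Pr[f\text{ is acyclic}\mid\sigma,z_s].
\]

\emph{The limit exists.} Let $N\le N'\le2N$, let $\sigma'$ be typical of order $N'$, and put $r:=\lfloor N^\varepsilon\rfloor$. Apply Proposition~\ref{prop:dec} to both orders with this $r$. The law of $h$ is the same for both, so Proposition~\ref{prop:transfer} gives
\[
 a_s(N',\sigma')=a_s(N,\sigma)\bigl(1+\Ot(1/r)\bigr)+\Ot(r^{\theta-1}).
\]
Since $1-\theta>0.7$, it follows that
\[
 \log\bigl(1+a_s(N',\sigma')\bigr)-\log\bigl(1+a_s(N,\sigma)\bigr)=O(N^{-\gamma}),
\]
uniformly in $s$, $\sigma$ and $\sigma'$. Typical types exist for all large orders, so we may sum this along $N,2N,4N,\dots$. Hence for each $s$ the numbers $a_s(N,\sigma)$ tend to a limit $A_s\ge0$ that does not depend on the types, and
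\begin{equation}\label{eq:limit}
 1+a_s(N,\sigma)=(1+A_s)\bigl(1+O(N^{-\gamma})\bigr)\qquad\text{uniformly for }2s\le N^\varepsilon .
\end{equation}
Take $s=0$ and average over the type. By Lemma~\ref{lem:typical},
\[
 N^\theta\,\tau(N)/W(N)=A_0+O(N^{-\gamma})+O(N^{\theta-1/2})=A_0+O(N^{-\gamma}).
\]

\emph{The limit is positive.} Choose a large $N$ for which $r=\lfloor N^\varepsilon\rfloor$ is even, and put $s:=r/2$. The only history of depth $r$ that extends $z_s$ is $z_s$ itself, and $\Phi(P^{z_s})=\Phi(Z_s)$. Removing the $2s$ waiting vertices from $Z_s$ leaves $P_{2s}$. By Lemmas~\ref{lem:det}(ii) and~\ref{lem:life}(ii), followed by Corollary~\ref{cor:loop} and Proposition~\ref{prop:scale}(i),
\[
 \Phi(Z_s)\ge\bigl(1+O(1/s)\bigr)^{-2s}\,\Phi(P_{2s})\ge c\,(s/N)^\theta .
\]
Proposition~\ref{prop:dec} gives $a_s(N,\sigma)\ge cs^\theta-o(1)$, which is at least $2$ if $N$ is large enough. By \eqref{eq:limit}, $A_s\ge1$.

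Now keep this $s$ fixed and let the order tend to infinity. For every typical type the zigzag $z_s$ has probability $1/(2s+1)!$, so $a_0\ge a_s/(2s+1)!$. Hence $A:=A_0\ge1/(2s+1)!>0$.
\end{proof}

%======================================================================
\section{Concluding remarks}\label{sec:concl}
Theorem~\ref{thm:main} determines $\tau(N)$ up to a factor $1+O(N^{-\gamma})$. Unlike the bound of \cite{li}, it is not explicit for a given $N$, and our $\gamma$ is very small. The exact values in \cite[Table~1]{li} nevertheless agree closely with the exponent \eqref{eq:theta}:
\begin{center}\small
\begin{tabular}{@{}lccccc@{}}
\toprule
$N$ & 10 & 15 & 20 & 25 & 30\\
\midrule
$N^\theta\,\tau(N)/W(N)$ & 1.634 & 1.684 & 1.709 & 1.725 & 1.735\\
$e^{0.9/N}N^\theta\,\tau(N)/W(N)$ & 1.788 & 1.788 & 1.788 & 1.788 & 1.788\\
\bottomrule
\end{tabular}
\end{center}
The factor $e^{0.9/N}$ was fitted to the data and has not been proved. The table suggests $A\approx1.788$ and $C_0=4A/\pi\approx2.28$.

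We leave three questions.
(1) Does $\tau(N)/\tau(N-1)-\frac2\pi N$ converge? Corollary~\ref{cor:anick} identifies the only possible limit. A proof along the present lines would need the term of order $1/N$ in Theorem~\ref{thm:compare}, and Anick's alternating term would need the next one.
(2) Does $A$ have a closed form? In our proof it depends on the arcs between vertices of bounded rank, which the limiting walk does not describe.
(3) Is the number of cycles of a random rainbow map asymptotically normal with mean and variance $\theta\log N$, as the loop sum suggests?

\end{document}
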